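\documentclass[10pt]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{example}[1][Example]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\upsi}{\underline{\psi}}

\begin{document}

\title[Exact criteria and sharp bounds for the pressure gap]{Pressure gap for extensions of countable Markov shifts: exact criteria and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the results of Dougall (\textit{Discrete group extensions of countable Markov shifts and pressure gap}, 2021). For a transitive group extension of an arbitrary countable Markov shift, we determine exactly when a non-amenable normal subgroup causes a drop in Gurevi\v{c} pressure. No recurrence, symmetry or H\"older continuity is assumed. We show that strong positive recurrence is necessary and sufficient for all transitive non-amenable extensions to have a gap. For strongly positively recurrent H\"older potentials and cocycles of finite range we find the size of the gap up to constants, uniformly over all subgroups. For a transitive extension without drift it is the square of the Kazhdan constant.
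\end{abstract}

\maketitle

\section{Introduction}

Kesten \cite{Kes1,Kes2} proved that the spectral radius of a symmetric random walk on a group $G$ increases on passing to $G/N$ precisely when the normal subgroup $N$ is non-amenable. The case $N=G$ has many counterparts for group extensions of Markov shifts; see \cite{St,Jae,CDS,D19,DS21,JRS,GT,Sh}. In particular Dougall \cite{D} obtained a pressure gap for non-amenable extensions of a strongly positively recurrent shift, together with a uniform version for families of normal subgroups. Our aim is to replace these sufficient conditions by necessary and sufficient ones, to allow every $N$, and to find the size of the gap.

Let $\sigma:\Sigma^+\to\Sigma^+$ be a transitive one-sided countable Markov shift with alphabet $\mathcal W_1$. Let $R:\Sigma^+\to(0,\infty)$ and put $R_n=\prod_{j<n}R\circ\sigma^j$. Our standing assumption is \emph{bounded distortion}: for each letter $A$ there is $C_A$ with
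\[
R_{|w|}(wy)\le C_A R_{|w|}(wy')\qquad\text{whenever $wA$ is admissible and } y,y'\in[A].
\]
This holds if $\log R$ is locally H\"older continuous, or has summable variations.

Let $G$ be a countable group and $\psi:\mathcal W_1\to G$. Write $\upsi(w_1\cdots w_n)=\psi(w_1)\cdots\psi(w_n)$. A non-empty set $X$ with a right action of $G$ gives a skew product $T_X(x,v)=(\sigma x,v\psi(x_0))$ on $\Sigma^+\times X$, with Gurevi\v{c} pressure
\begin{equation}\label{eq:pressure}
P(T_X)=P(\log R,T_X)=\sup_{A\in\mathcal W_1,\,v\in X}\ \limsup_{n\to\infty}\frac1n\log\sum_{x\in[A]:\ T_X^n(x,v)=(x,v)}R_n(x).
\end{equation}
When $X$ is a point this is $P(\sigma)$. Up to inversion in $G$, the systems $T_\psi$ and $T_{\psi_H}$ of \cite{D} are $T_G$ and $T_{H\backslash G}$. We define the \emph{pressure at infinity} by
\[
P_\infty(T_X)=\inf\big\{P(\log R-t\one_F,T_X):\ F\subset\mathcal W_1\text{ finite},\ t>0\big\},
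\]
where $\one_F$ is the indicator of $\{x_0\in F\}$. Here ``infinity'' refers to the base and not to the fibre. (For the base alone, such quantities are studied in \cite{RS,IRV}.) We always have $P_\infty(T_X)\le\min\{P(T_X),P_\infty(\sigma)\}$. Strong positive recurrence is equivalent to $P_\infty(\sigma)<P(\sigma)<\infty$; see Lemma \ref{lem:spr}.

\begin{example}[Example: Random walks.]
For a probability $p$ on $G$, let $\Pi_pf(v)=\sum_gp(g)f(vg)$ and
\[
r(p,X)=\sup_{v\in X}\limsup_{n\to\infty}\Pi_p^n(v,v)^{1/n}.
\]
If $p$ has finite support, take the full shift on the support, with $R(x)=p(x_0)$ and $\psi(g)=g$. Then $P(T_X)=\log r(p,X)$ and $P_\infty(T_X)=-\infty$.
\end{example}

\begin{theorem}\label{thm:normal}
Assume that $T_G$ is transitive and let $N\unlhd G$.
\begin{enumerate}[\upshape(i)]
\item If $N$ is non-amenable and $P(T_{G/N})<\infty$, then
\[
P(T_G)<P(T_{G/N})\iff P_\infty(T_G)<P(T_{G/N}).
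\]
\item If $P(T_{G/[N,N]})<\infty$, then $P(T_G)=P(T_{G/[N,N]})$ if and only if either $N$ is amenable or $P_\infty(T_G)=P(T_{G/[N,N]})$.
\end{enumerate}
\end{theorem}

Part (i) with $N=G$ contains \cite[Theorem 1.1]{D}. The general case cannot be obtained by applying that theorem over the base $T_{G/N}$, which is not strongly positively recurrent when $G/N$ is infinite.

If $\sum_A\sup_{[A]}R<\infty$, for instance on a subshift of finite type, then $P_\infty(\sigma)=-\infty$ and (ii) becomes
\[
P(T_G)=P(T_{G/[N,N]})\iff N\text{ is amenable}.
\]
For $N=G$ this is due to Dougall and Sharp \cite{DS21,DS24} for subshifts of finite type and for random walks; see also \cite{GT}. For H\"older potentials, Sharp \cite{Sh} proved that amenability gives equality on any countable Markov shift. He proved the converse for $N=G$ under the big images and pre-images property and an exponential moment condition. To our knowledge the strict inequality for general $N$ is new even for subshifts of finite type.

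Among hypotheses on the base alone, the one in \cite{D} cannot be weakened.

\begin{theorem}\label{thm:spr}
Assume $P(\sigma)<\infty$, and fix any countable non-amenable group $G$. Then $R$ is strongly positively recurrent if and only if $P(T_G)<P(\sigma)$ for every $\psi:\mathcal W_1\to G$ with $T_G$ transitive.
\end{theorem}

We turn to families of subgroups. Let $\Gamma\le G$ be generated by the values $\upsi(w)$ of the loops $w$ at a fixed letter; up to conjugacy it does not depend on the letter. Let $\lambda_H$ be the representation of $G$ on $\ell^2(H\backslash G)$. We write $\one\prec\lambda$ when $\lambda$ has almost invariant vectors.

\begin{theorem}\label{thm:family}
Assume that $R$ is strongly positively recurrent and that $\Gamma$ has finite index in $G$. For any family $\mathcal F$ of subgroups of $G$,
\[
\one\nprec\bigoplus_{H\in\mathcal F}\lambda_H\ \Longrightarrow\ \sup_{H\in\mathcal F}P(T_{H\backslash G})<P(\sigma).
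\]
If $T_G$ is transitive and $P(T_{G/[G,G]})=P(\sigma)$, then the converse also holds.
\end{theorem}

Unlike \cite[Theorem 1.2]{D}, this does not ask for normality of $H$ or transitivity of $T_{H\backslash G}$. The finite index condition replaces the visibility hypothesis used there; we compare the two in Section \ref{sec:vis}. The condition on $P(T_{G/[G,G]})$ is necessary for the converse, as the family $\{[G,G]\}$ shows. Earlier converses for non-normal subgroups \cite{CDS,CDST,JRS} rely on symmetry.

Finally we measure the gap. Suppose $G$ has a finite symmetric generating set $S$, with word length $|\cdot|$. With $\lambda(g)f(v)=f(vg)$, put
\[
\Delta_R(X)=\min\{1,P(\sigma)-P(T_X)\},\qquad \kappa(X)=\inf_{\|f\|_{\ell^2(X)}=1}\ \max_{s\in S}\|\lambda(s)f-f\|.
\]
The \emph{drift} of a probability $p$ is the functional $\chi\mapsto\sum_gp(g)\chi(g)$ on $\mathrm{Hom}(G,\mathbb R)$. The drift of $R$ is $\chi\mapsto\frac{d}{dt}\big|_{t=0}P(\log R+t\chi\circ\psi,\sigma)$. We write $\asymp$ for equality up to positive multiplicative constants independent of $X$.

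\begin{theorem}\label{thm:sharp}
Assume that $\log R$ is locally H\"older continuous, that $R$ is strongly positively recurrent, and that $G=\Gamma$ is finitely generated.
\begin{enumerate}[\upshape(i)]
\item There is $c>0$ with $\Delta_R(X)\ge c\,\kappa(X)^2$ for every $G$-set $X$.
\item Suppose $\psi$ has finite range and $T_G$ is transitive. Let $p$ be a probability with finite support generating $G$ as a semigroup, whose drift is a positive multiple of that of $R$. Then
\[
\Delta_R(X)\asymp1-r(p,X).
\]
In particular, if $R$ has zero drift then $\Delta_R(X)\asymp\kappa(X)^2$.
\item Suppose $\psi$ has finite range. Let $R'$ satisfy the same assumptions as $R$, with drift a positive multiple of that of $R$, and let $\log R$ and $\log R'$ be bounded. Then $\Delta_R(X)\asymp\Delta_{R'}(X)$.
\end{enumerate}
\end{theorem}

So the exponent in (i) is optimal. We do not know whether Theorem \ref{thm:sharp} extends to summable variations.

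\begin{example}[Example: Reduced words.]
Let $\Sigma^+$ be the shift of infinite reduced words in the free group $F_2$, with $\psi$ the inclusion of the generators. Here $T_{F_2}$ is not transitive, but $\Gamma=F_2$. In Section \ref{sec:free} we deduce from (iii) that $\Delta_R(H\backslash F_2)\asymp\kappa(H\backslash F_2)^2$ for all subgroups $H$, whenever $R$ is H\"older with zero drift.
\end{example}

Section \ref{sec:loops} expresses pressure in terms of loops. Section \ref{sec:decay} contains the main decay estimate. In Section \ref{sec:proofs} we prove the four theorems, the last one subject to two propositions that are established in Sections \ref{sec:regen} and \ref{sec:compare}. Section \ref{sec:context} gives consequences and examples.

\section{Loops, pressure at infinity and strong positive recurrence}\label{sec:loops}

\subsection{Loops}
Fix a letter $A$. A \emph{loop} is either the empty word or a word $w$ beginning with $A$ such that $wA$ is admissible. The set $\cL$ of loops is the free monoid on the set $\cA$ of \emph{first return words}, the loops containing $A$ exactly once. Let $\|w\|$ be the number of factors of $w$, that is, the number of occurrences of $A$, and let $\cL_n=\{w:\|w\|=n\}$. We abbreviate $v\upsi(w)$ to $vw$. The weight $W(w)=\inf_{y\in[A]}R_{|w|}(wy)$ is positive and satisfies
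\begin{equation}\label{eq:quasi}
W(u)W(w)\le W(uw)\le C_AW(u)W(w).
\end{equation}
Let $P_{A,v}$ be the $\limsup$ in \eqref{eq:pressure}. It is the abscissa of convergence of $\sum_{vw=v}W(w)e^{-s|w|}$. Inserting connecting words shows that it depends only on the communicating class of the state $(A,v)$. By \eqref{eq:quasi},
\begin{equation}\label{eq:fekete}
P_{A,v}=\sup_{n\ge1}\frac1n\log\sum_{|w|=n,\ vw=v}W(w).
\end{equation}

The monoid $\Lambda=\upsi(\cL)$ generates $\Gamma$, and $T_{G/N}$ is transitive if and only if $\Lambda N=G$. Let $g$ and $g'$ be the values of paths from $A$ to $B$ and back, and let $\Gamma_B$ be the group obtained from the letter $B$. Then $gg'\in\Gamma$, $g\Gamma_Bg^{-1}\subset\Gamma$ and $g'\Gamma g'^{-1}\subset\Gamma_B$. Hence $g\Gamma_Bg^{-1}=\Gamma$.

A subgroup of $G$ acts \emph{amenably} on $X$ if it preserves a mean on $\ell^\infty(X)$. Equivalently, it has almost invariant vectors in $\ell^2(X)$ \cite{Gre}.

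\begin{lemma}\label{lem:holder}
Let $V:\cL\to[0,\infty)$ and $\epsilon,\delta,t>0$. If $\sum V(w)e^{\epsilon\|w\|}$ and $\sum V(w)e^{\delta|w|-t\|w\|}$ converge, then so does $\sum V(w)e^{s|w|}$ for $s=\delta\epsilon/(\epsilon+t)$.
\end{lemma}

\begin{proof}
Apply H\"older's inequality with weights $t/(\epsilon+t)$ and $\epsilon/(\epsilon+t)$.
\end{proof}

\subsection{Strong positive recurrence}
Scale $R$ so that $P(\sigma)=0$, and let $Z_n=\sum_{w\in\cL_n}W(w)$. For $s>0$ the numbers $\sum_{\cL_n}W(w)e^{-s|w|}$ are supermultiplicative and summable in $n$, so they are at most $1$. Letting $s\to0$ gives
\begin{equation}\label{eq:Z}
Z_n\le1.
\end{equation}
We say that $R$ is \emph{strongly positively recurrent} if, for some letter $A$, the series $\sum_{b\in\cA}W(b)e^{s|b|}$ converges for some $s>0$. For H\"older potentials this is Sarig's condition of positive discriminant \cite{Sa}; see \cite[Section 2]{D}. Versions of the next lemma are known \cite{RS}.

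\begin{lemma}\label{lem:spr}
If $P(\sigma)=0$, the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $R$ is strongly positively recurrent;
\item $P_\infty(\sigma)<0$;
\item for every letter $B$ there is $t>0$ with $P(\log R-t\one_B,\sigma)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (a), \eqref{eq:quasi} shows that $\sum_\cL W(w)e^{s|w|-t\|w\|}$ converges for large $t$, giving (b). Under (c) this series converges for some $s,t>0$, and its terms with $\|w\|=1$ give (a).

Assume (b). Choose a finite set $F\ni B$ and $t>0$ with $P(\log R-t\one_F,\sigma)<0$. It suffices to show that any $A\in F\setminus\{B\}$ can be removed from $F$. Use loops at $A$, and pick $b\in\cA$ containing $B$. By \eqref{eq:quasi}, under the probability $W/Z_n$ on $\cL_n$ each factor equals $b$ with conditional probability at least $c=C_A^{-2}W(b)/Z_1$, given the preceding factors. Let $V$ be the loop weight of the potential $\log R-t\one_{F\setminus\{A\}}$. Using \eqref{eq:Z} we get $\sum_{\cL_n}V(w)\le(1-c(1-e^{-t}))^n$. Lemma \ref{lem:holder} now shows that this potential has negative pressure.
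\end{proof}

\section{Growth series, pointed loops, decay}\label{sec:decay}

The following statement underlies both Theorem \ref{thm:normal} and Theorem \ref{thm:family}. For $N\unlhd G$, the set $X/N$ of $N$-orbits is again a $G$-set, and $P(T_X)\le P(T_{X/N})$.

\begin{theorem}\label{thm:master}
Let $N\unlhd G$. Assume that $T_{G/N}$ is transitive, that $N\cap\Gamma$ acts non-amenably on $X$, and that $P(T_{X/N})<\infty$. If $P(T_X)=P(T_{X/N})$, then $P_\infty(T_X)=P(T_{X/N})$.
\end{theorem}

The hypotheses do not depend on the letter used to define $\Gamma$. We first prove exponential decay in the number of returns to $A$. The proof uses the approximate independence of past and future, which plays the part that double ergodicity has in \cite{CDST}.

\begin{proposition}\label{prop:decay}
Under the hypotheses of Theorem \ref{thm:master}, suppose $P(T_{X/N})=0$. For each letter $A$ there are $K>0$ and $\eta<1$ such that
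\[
\sum_{w\in\cL_n,\ vw=v}W(w)\le K\eta^n\qquad\text{for all }v\in X,\ n\ge0.
\]
\end{proposition}

\begin{proof}
Fix $s\in(0,1]$ and replace $W(w)$ by $W(w)e^{-s|w|}$; this preserves \eqref{eq:quasi}. Also replace $X$ by one of its $G$-orbits. All constants below are independent of $s$ and of the orbit, so the result will follow on letting $s\to0$.

Write $\bar v$ for the image of $v$ in $X/N$, fix $o\in X/N$, and set
\[
h^-(v)=\sum_{u\in\cL:\ ou=\bar v}W(u),\qquad h^+(v)=\sum_{u'\in\cL:\ \bar vu'=o}W(u').
\]
Each coset $gN$ contains the value of a loop. Concatenating with such loops gives
\begin{equation}\label{eq:harnack}
h^\pm(vg)\le C_g\,h^\pm(v)\qquad(v\in X,\ g\in G).
\end{equation}
If $\bar v=o$ then $1\le h^\pm(v)<\infty$, because $s>P(T_{X/N})$. Hence $h^\pm$ are finite and positive everywhere.

A \emph{pointed loop} is a triple $(u,v,u')\in\cL\times X\times\cL$ with $ou=\bar v$ and $\bar vu'=o$. Give it mass $W(uu')$, and let $\cH$ be the resulting real $L^2$ space. The total mass $\pi(v)$ of the triples with middle entry $v$ satisfies $h^-h^+\le\pi\le C_Ah^-h^+$. It is $N$-invariant, and it satisfies an inequality of the form \eqref{eq:harnack}. Let $\cH_0=\ell^2(X,\pi)\subset\cH$ consist of the functions of $v$ alone, and let $E$ be the orthogonal projection onto $\cH_0$. The map
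\[
\tau(u,v,bu')=(ub,vb,u')\qquad(b\in\cA)
\]
is injective and preserves mass. So $U\Phi=\Phi\circ\tau$, set equal to zero when the last entry is empty, defines a contraction of $\cH$.

\emph{Step 1: $\|f\|\le C\|Uf-f\|$ for $f\in\cH_0$.} Put $D(g)^2=\sum_v\pi(v)|f(vg)-f(v)|^2$. For $b\in\cA$, the triples over $v$ whose last entry begins with $b$ have mass at least $h^-(v)W(b)h^+(vb)\ge c_b\pi(v)$. Thus
\begin{equation}\label{eq:Dg}
D(g)\le C_g\|Uf-f\|
\end{equation}
for $g=\upsi(b)$. The inequality \eqref{eq:harnack} for $\pi$ gives $D(gg')\le D(g)+C_gD(g')$ and $D(g^{-1})\le C_gD(g)$. Hence \eqref{eq:Dg} holds for all $g\in\Gamma$. For $g\in N$ we have $D(g)=\|(\lambda(g)-1)(\sqrt\pi f)\|_{\ell^2(X)}$. By non-amenability, the maximum of this over a fixed finite subset of $N\cap\Gamma$ is at least $c\|f\|$.

\emph{Step 2: if $\Phi$ depends only on $(v,u')$ and $\Psi$ only on $(u,v)$, then $\|\Phi-E\Phi\|^2\le C_A\|\Phi-\Psi\|^2$.} Over each $v$, the mass lies between the product measure $W(u)W(u')$ and $C_A$ times that measure. For the product measure, the distance from $\Phi$ to $\Psi$ is at least the distance from $\Phi$ to the constants. Sum over $v$.

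\emph{Step 3: ergodic averages are small.} Let $f\in\cH_0$ be a unit vector and put $\Phi_k=\frac1k\sum_{j<k}U^jf$. This function depends only on $v$ and the first $k$ factors of $u'$ (all of $u'$, if it has fewer). The function $U^{*k}\Phi_k$ equals $\Phi_k\circ\tau^{-k}$ when $\|u\|\ge k$ and vanishes otherwise. It therefore depends only on $(u,v)$. Since $\Phi_{2k}=\frac12(\Phi_k+U^k\Phi_k)$, Step 2 gives
\begin{align*}
\|\Phi_{2k}\|^2&\le\tfrac12\big(\|\Phi_k\|^2+\langle U^k\Phi_k,\Phi_k\rangle\big)\\
&\le\|\Phi_k\|^2-\tfrac14\|\Phi_k-U^{*k}\Phi_k\|^2\le\|\Phi_k\|^2-\tfrac1{4C_A}\|\Phi_k-E\Phi_k\|^2.
\end{align*}
We have $\|U\Phi_k-\Phi_k\|\le2/k$. So Step 1, applied to $E\Phi_k$, gives $\|\Phi_k\|\le C(\|\Phi_k-E\Phi_k\|+1/k)$. Therefore
\[
\|\Phi_{2k}\|^2\le(1-c)\|\Phi_k\|^2+Ck^{-2}.
\]
It follows that $\|\Phi_k\|\to0$ as $k\to\infty$ through powers of $2$, uniformly in $f$, $s$ and the orbit.

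\emph{Step 4: exponential decay.} Let $M_n=EU^n|_{\cH_0}$. By \eqref{eq:quasi}, its matrix entry $M_n(v,v')$ is within a factor $C_A^2$ of
\[
\frac{h^+(v')}{h^+(v)}\sum_{w\in\cL_n,\ vw=v'}W(w).
\]
Hence $M_{m+n}\le C_1M_mM_n$ entrywise. By Step 3 we can fix $k$ with $\frac{C_1}k\|\sum_{j<2k}M_j\|\le\frac12$. Put $B_i=\sum_{ik\le n<(i+1)k}M_n$. For $n$ in this range and $i\ge1$, average the inequality $M_n\le C_1M_{n-m}M_m$ over $(i-1)k\le m<ik$. Summing over $n$ gives, entrywise,
\[
B_i\le\frac{C_1}k\Big(\sum_{j<2k}M_j\Big)B_{i-1}.
\]
All entries are non-negative, so $\|B_i\|\le k2^{-i}$. Thus $M_n(v,v)\le k2^{-\lfloor n/k\rfloor}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:master}]
Scale so that $P(T_X)=P(T_{X/N})=0$. We claim that $P(\log R-t\one_A,T_X)=0$ for each letter $A$ and each $t>0$. Suppose instead that it is less than $-\delta<0$. Take $\eta$ from Proposition \ref{prop:decay}, and $\epsilon>0$ with $\eta e^\epsilon<1$. Lemma \ref{lem:holder}, applied to $V(w)=W(w)\one_{vw=v}$, gives $P_{A,v}\le-\delta\epsilon/(\epsilon+t)$ for every $v$. A communicating class containing no state $(A,v)$ is unaffected by the term $t\one_A$, so it has pressure less than $-\delta$. Thus $P(T_X)<0$, a contradiction.

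The potential $\log R-t\one_A$ then has pressure zero for both $T_X$ and $T_{X/N}$, so the claim applies to it in turn. By induction $P(\log R-t\one_F,T_X)=0$ for every finite $F$.
\end{proof}

For the amenable direction we average the logarithm of a growth series. This device goes back to Roblin \cite{Ro}, and is used in \cite{DS21,DS24,Sh} for $X=G$.

\begin{lemma}\label{lem:mean}
Assume that $T_G$ is transitive and that $G$ acts amenably on $X$. For each real $s>P(T_X)$ there is $\chi\in\mathrm{Hom}(G,\mathbb R)$ with $P(\log R+\chi\circ\psi,\sigma)\le s$. Consequently $P(T_{G/[G,G]})\le P(T_X)$.
\end{lemma}

\begin{proof}
Choose a base point in each orbit, and let $h(v)$ be the sum of $W(w)e^{-s|w|}$ over the loops taking $v$ to the base point of its orbit. As before, $0<h<\infty$. By \eqref{eq:quasi}, for every $n$,
\begin{equation}\label{eq:super}
\sum_{|w|=n}W(w)e^{-sn}\,\frac{h(vw)}{h(v)}\le1.
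\end{equation}
Both $g$ and $g^{-1}$ are values of loops, so $v\mapsto\log(h(vg)/h(v))$ is bounded. Let $\chi(g)$ be its value under an invariant mean. Invariance makes $\chi$ a homomorphism. Applying the mean and Jensen's inequality to finite subsums of \eqref{eq:super} gives $\sum_{|w|=n}W(w)e^{\chi(\upsi(w))}\le e^{sn}$. This is the first assertion. The second follows because $\chi$ vanishes on $[G,G]$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
We have $\Gamma=G$ and $P_\infty(T_G)\le P(T_G)\le P(T_{G/N})$. So (i) is Theorem \ref{thm:master} with $X=G$. If $N$ is non-amenable then so is $[N,N]$, and (ii) follows from (i) applied to $[N,N]$.

Suppose $N$ is amenable. The system $T_{G/N}$ is a transitive countable Markov shift with alphabet $\mathcal W_1\times G/N$, on which $R$ has bounded distortion. Choose a section $\varsigma:G/N\to G$ and put
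\[
\psi'(B,v)=\varsigma(v)\,\psi(B)\,\varsigma(v\psi(B))^{-1}\in N.
\]
The map $(v,n)\mapsto n\varsigma(v)$ identifies the $N$-extension defined by $\psi'$ with $T_G$, and its abelianization with $T_{G/[N,N]}$. Lemma \ref{lem:mean} gives $P(T_{G/[N,N]})\le P(T_G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spr}]
Scale so that $P(\sigma)=0$. Strong positive recurrence gives a gap by Lemma \ref{lem:spr} and Theorem \ref{thm:normal}(i). Suppose that it fails. Then $P_\infty(\sigma)=0$, and in particular the alphabet is infinite.

We claim that $P_{A,e}=0$ whenever $\psi$ is trivial outside a finite set $F$ and $\Lambda$ is a group containing $\psi(F)$. Take $s>P_{A,e}$ and put $h(g)=\sum_{\upsi(w)=g}W(w)e^{-s|w|}$. Let $|\cdot|$ be the word length on $\Lambda$ defined by $\psi(F)^{\pm1}$. Appending loops that represent the generators gives $h(g)\le C^{|g|}h(e)$. A loop $w$ contains at least $|\upsi(w)|$ letters from $F$, and $\sum_gh(g)e^{-t|g|}<\infty$ for large $t$. Hence $0=P_\infty(\sigma)\le s$, which proves the claim.

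Enumerate $G=\{g_1,g_2,\dots\}$ and the alphabet. We define $\psi$ in stages, on finitely many letters at a time, starting with $\psi(A)=e$. At stage $k$, let $G_k$ be generated by $g_k$ and the values already used. For each $g$ in a finite symmetric generating set of $G_k$, in turn, pick an unused letter $B$. A shortest path from $A$ to $B$ followed by a shortest path back is a loop containing $B$ exactly once. Give the value $e$ to its other unused letters, and choose $\psi(B)\in G_k$ so that the loop has value $g$.

Extended by $e$, the map now satisfies the hypotheses of the claim. So for some $n$ there are finitely many loops of length $n$ and value $e$ with total weight at least $e^{-n/k}$. End the stage by giving the value $e$ to the unused letters in these loops, and to the $k$th letter if it is unused.

The resulting $\psi$ has $\Lambda=G$, so $T_G$ is transitive. By \eqref{eq:fekete}, $P(T_G)\ge-1/k$ for every $k$.
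\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Let $X$ be the disjoint union of the sets $H\backslash G$. Then $P(T_X)$ is the supremum in the statement, and $G$ acts amenably on $X$ if and only if $\one\prec\bigoplus\lambda_H$. A $\Gamma$-invariant mean can be averaged over the finitely many cosets of $\Gamma$. So if $G$ acts non-amenably, then so does $\Gamma$. We have $P(T_{X/G})=P(\sigma)>P_\infty(\sigma)\ge P_\infty(T_X)$, and Theorem \ref{thm:master} with $N=G$ gives the gap. The converse follows from Lemma \ref{lem:mean}.
\end{proof}

Theorem \ref{thm:sharp} rests on two propositions. The first replaces the shift by a random walk.

\begin{proposition}\label{prop:regen}
Assume that $\log R$ is locally H\"older continuous, that $R$ is strongly positively recurrent and that $P(\sigma)=0$. For any letter $A$ there are a probability $q$ on the non-empty loops and $a,c>0$ with
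\[
\sum_uq(u)e^{a|u|}<\infty,\qquad q(u)\ge c^{\|u\|}W(u),
\]
such that $p_R=\upsi_*q$ satisfies $\Delta_R(X)\asymp1-r(p_R,X)$. If $\psi$ has finite range, then the drift of $R$ exists and is a positive multiple of the drift of $p_R$.
\end{proposition}

The second compares random walks. For a probability $p$ put
\[
d_p(g)=-\log\sup_{n\ge0}2^{-n}p^{*n}(g)\in[0,\infty].
\]
This function is subadditive.

\begin{proposition}\label{prop:compare}
Let $G$ be finitely generated, and let $p,p'$ be probabilities, the support of each generating $G$ as a group.
\begin{enumerate}[\upshape(i)]
\item There is $c>0$ with $1-r(p,X)\ge c\,\kappa(X)^2$ for all $X$. If $p$ is uniform on $S$, then $1-r(p,X)\asymp\kappa(X)^2$.
\item Suppose that $d=|\cdot|+d_p+d_{p'}$ has a finite exponential moment under $p+p'$, and that the drift of $p'$ is a positive multiple of that of $p$. Then $1-r(p,X)\asymp1-r(p',X)$.
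\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The support of $p_R$ generates $\Lambda$ as a monoid and $G$ as a group. So (i) follows from Propositions \ref{prop:regen} and \ref{prop:compare}(i).

If $\psi$ has finite range then $|\upsi(u)|\le C|u|$, and so $|\cdot|$ has an exponential moment under $p_R$. In (ii), the functions $d_p$ and $d_{p_R}$ are finite and subadditive, hence at most $C|\cdot|$. Thus Proposition \ref{prop:compare}(ii) applies to $p$ and $p_R$. When the drift vanishes we may take $p$ uniform on $S$.

In (iii), construct $q$ and $q'$ from $R$ and $R'$ at the same letter. Since the potentials are bounded, $q(u),q'(u)\ge e^{-C|u|}$. Hence $d_{p_R}+d_{p_{R'}}$ is at most $C'|u|$ at $\upsi(u)$, and Proposition \ref{prop:compare}(ii) applies to $p_R$ and $p_{R'}$.
\end{proof}

\section{Random walks: regeneration}\label{sec:regen}

Regenerative representations of Gibbs measures are due to Lalley \cite{La}. We use a cone argument in the manner of Korepanov, Kosloff and Melbourne \cite{KKM}.

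\begin{lemma}\label{lem:regen}
Let $\log R$ be locally H\"older continuous. There are $c,\eta\in(0,1)$, $C>0$ and a function $q$ on the non-empty loops such that
\[
c^{\|u\|}W(u)\le q(u)\le\eta^{\|u\|-1}W(u),\qquad Q(w)\le W(w)\le CQ(w).
\]
Here $Q(w)=\sum q(u_1)\cdots q(u_k)$, summed over all factorizations $w=u_1\cdots u_k$ into non-empty loops, and $Q(\emptyset)=1$.
\end{lemma}

\begin{proof}
For functions on $[A]$ put $L_w\Phi(y)=R_{|w|}(wy)\Phi(wy)$, so that $L_{wb}=L_bL_w$. Let $y\wedge y'$ be the length of the common prefix of $y$ and $y'$, and let $\theta<1$ be the H\"older rate of $\log R$. Let $\mathcal C_J$ consist of the positive functions on $[A]$ with $|\log\Phi(y)-\log\Phi(y')|\le J\theta^{y\wedge y'}$. There is $K>0$ with $L_b\mathcal C_J\subset\mathcal C_{\theta J+K}$ for all $b\in\cA$. Choose $J$ with $J'=\theta J+K<J$, and put $\epsilon=1-J'/J$. If $\Phi\in\mathcal C_{J'}$, then $\Phi-\epsilon\inf\Phi\in\mathcal C_J$. Indeed, the derivative of $x\mapsto\log(e^x-\epsilon\inf\Phi)$ is at most $1/(1-\epsilon)$ for $x\ge\log\inf\Phi$.

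Define recursively $\Phi_\emptyset=1$ and, for $w\in\cL$ and $b\in\cA$,
\[
q(wb)=\epsilon\inf L_b\Phi_w,\qquad\Phi_{wb}=L_b\Phi_w-q(wb).
\]
All $\Phi_w$ lie in $\mathcal C_J$. With $\eta=1-\epsilon e^{-J}$ we have
\[
(1-\epsilon)L_b\Phi_w\le\Phi_{wb}\le\eta L_b\Phi_w,\qquad\Phi_{wb}\le\epsilon^{-1}e^Jq(wb).
\]
Iterating the first pair of inequalities gives the bounds on $q$. Since $Q(w)=\sum_{w=uu',\,u'\ne\emptyset}Q(u)q(u')$ for $w\neq\emptyset$, induction on $\|w\|$ gives
\[
L_w1=\sum_{w=uu'}Q(u)\Phi_{u'},
\]
where empty factors are now allowed. Therefore $Q(w)\le L_w1\le(1+\epsilon^{-1}e^J)Q(w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regen}]
Take $q$ from Lemma \ref{lem:regen}. By \eqref{eq:Z} and Lemma \ref{lem:spr}(c), we can apply Lemma \ref{lem:holder} to $V(u)=\eta^{\|u\|}W(u)$. This gives $M:=\sum q(u)e^{a|u|}<\infty$ for some $a>0$.

The series $\sum Q(w)e^{s|w|}$ converges exactly when $\sum q(u)e^{s|u|}<1$. It converges for $s<0$ and diverges for $s>0$, so by continuity $q$ is a probability. In the same way, if $\psi$ has finite range and $t$ is small, then $s=P(\log R+t\chi\circ\psi,\sigma)$ solves
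\[
\sum_uq(u)e^{t\chi(\upsi(u))-s|u|}=1.
\]
The implicit function theorem shows that the drift of $R$ is the drift of $p_R$ divided by $\sum q(u)|u|$.

Write $r=r(p_R,X)$ and $\Delta_A=-\sup_vP_{A,v}$. Expand $\sum_{vw=v}Q(w)e^{s|w|}=\sum_kt_k(s)$ according to the number $k$ of factors. For $s\ge0$ we have $t_k(s)\ge e^{sk}\Pi_{p_R}^k(v,v)$, so $\Delta_A\le-\log r$. For $0\le s\le a$, H\"older's inequality gives
\[
t_k(s)\le\Pi_{p_R}^k(v,v)^{1-s/a}M^{ks/a}.
\]
If $r<1$, this is summable for every $v$ when $s=c'(1-r)$, with $c'>0$ depending only on $a$ and $M$. Hence $\min\{1,\Delta_A\}\asymp1-r$.

Finally, a class containing no state $(A,v)$ has pressure at most $P(\log R-t\one_A,\sigma)$ for every $t$. By Lemma \ref{lem:spr} this gives a negative bound independent of $X$. So $\Delta_R(X)\asymp\min\{1,\Delta_A\}$.
\end{proof}

\section{Random walks: comparison}\label{sec:compare}

The numbers $\Pi_p^n(v,v)$ are supermultiplicative in $n$, and are increasing limits of their truncations to finite sets. Hence $r(p,X)$ is the supremum of the Perron eigenvalues of the finite irreducible principal submatrices of $\Pi_p$. (We count a $1\times1$ zero matrix as irreducible.) We use the following inequality of Friedland--Karlin and Donsker--Varadhan \cite{FK,DV}.

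\begin{lemma}\label{lem:perron}
Suppose the restriction of $\Pi_p$ to a finite set $Y_0$ is irreducible, with Perron eigenvalue $1-\delta$. There is a probability $m$ with support $Y_0$ such that, for every $k\ge0$ that is positive on $Y_0$,
\begin{equation}\label{eq:DV}
\sum_gp(g)\int\frac{k(vg)}{k(v)}\,dm(v)\ge1-\delta.
\end{equation}
In particular, $\xi=\sqrt m$ satisfies
\begin{equation}\label{eq:dirichlet}
\sum_gp(g)\|\lambda(g)\xi-\xi\|^2\le2\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $m=ll'$ be the normalized product of the left and right Perron vectors. The measure $l(v)\Pi_p(v,v')l'(v')$ on $Y_0\times Y_0$ has both marginals equal to $(1-\delta)m$. With $f=\log(k/l')$, the left side of \eqref{eq:DV} is at least the integral of $e^{f(v')-f(v)}\ge1+f(v')-f(v)$ against this measure. Taking $k=\xi$ gives \eqref{eq:dirichlet}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}(i)]
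Write each $s\in S$ as a word in the support of $p$ and its inverse. Then \eqref{eq:dirichlet} gives
\begin{equation}\label{eq:beta}
\max_{s\in S}\|\lambda(s)\xi-\xi\|^2\le C\delta,
\end{equation}
and so $\kappa(X)^2\le C(1-r(p,X))$. If $p$ is uniform on $S$, then $\Pi_p$ is symmetric. Hence $r(p,X)\ge\langle\Pi_pf,f\rangle\ge1-\frac12\max_S\|\lambda(s)f-f\|^2$ for finitely supported unit vectors $f$.
\end{proof}

For part (ii) we show that the mean logarithmic gradient of any function is a homomorphism, up to an error of second order. Related estimates for centred walks appear in \cite{Du,Ma}. To allow the value zero, we replace the logarithm of a ratio by
\[
\phi(a,b)=\frac{b-a}{b+a}=\tanh\Big(\frac12\log\frac ba\Big),\qquad\phi(0,0)=0.
\]
Then $|\phi|\le1$ is a metric on $[0,\infty)$. The addition formula for $\tanh$, with a direct check when some argument vanishes, gives
\begin{equation}\label{eq:tanh}
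\phi(a,b)+\phi(b,c)-\phi(a,c)=\phi(a,b)\phi(b,c)\phi(a,c).
\end{equation}
Given $h:X\to[0,\infty)$ and a probability $m=\xi^2$ on $X$, with $\xi\geq0$, put $y_g(v)=\phi(h(v),h(vg))$ and
\[
I(g)=\int y_g\,dm,\quad\alpha(g)=\|y_g\xi\|,\quad\beta(g)=\|\lambda(g)\xi-\xi\|,\quad D=\max_{s\in S}(\alpha(s)+\beta(s)).
\]

\begin{lemma}\label{lem:hom}
The following hold, with constants independent of $X$, $h$ and $m$.
\begin{enumerate}[\upshape(a)]
\item We have $\alpha(g)\le|g|D$. For any finite generating set $S_0$, we have $D\le C_{S_0}\max_{S_0}(\alpha+\beta)$.
\item There is $\chi\in\mathrm{Hom}(G,\mathbb R)$ with $|I(g)-\chi(g)|\le C|g|^2D^2$ for all $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|y_{g'}|\le1$,
\begin{equation}\label{eq:shift}
\|(\lambda(g)y_{g'})\,\xi\|=\|y_{g'}\,\lambda(g^{-1})\xi\|\le\alpha(g')+\beta(g).
\end{equation}
Hence $\alpha(gg')\le\alpha(g)+\beta(g)+\alpha(g')$. As $y_{g^{-1}}=-\lambda(g^{-1})y_g$, we also get $\alpha(g^{-1})\le\alpha(g)+\beta(g)$. The function $\beta$ is symmetric and subadditive, and (a) follows.

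Let $s\in S$. By \eqref{eq:tanh},
\[
|I(sg)-I(s)-I(g)|\le\Big|\sum_vy_g(v)\big(\xi(vs^{-1})^2-\xi(v)^2\big)\Big|+\int|y_s(v)\,y_g(vs)|\,dm(v).
\]
By Cauchy--Schwarz and \eqref{eq:shift}, the right side is at most
\[
\beta(s)(2\alpha(g)+\beta(s))+\alpha(s)(\alpha(g)+\beta(s))\le2(|g|+1)D^2.
\]
So for any word in $S$,
\begin{equation}\label{eq:word}
\Big|I(s_1\cdots s_n)-\sum_iI(s_i)\Big|\le2n^2D^2.
\end{equation}
Restriction to $S$ identifies $\mathrm{Hom}(G,\mathbb R)$ with the subspace of $\mathbb R^S$ defined by the equations $\sum_i\chi(s_i)=0$, one for each relation $s_1\cdots s_n=e$. Finitely many of these equations suffice. By \eqref{eq:word} and $I(e)=0$, the vector $I|_S$ satisfies them up to an error $CD^2$. It therefore lies within $C'D^2$ of some $\chi$. Applying \eqref{eq:word} to geodesic words gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}(ii)]
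For $c\in(0,1]$, replacing $p$ by $(1-c)\delta_e+cp$ multiplies both its drift and $1-r(p,X)$ by $c$. It increases $d_p$ by at most a constant factor, because the supremum defining a finite $d_p(g)$ is attained at some $n\le d_p(g)/\log2$. After doing this to one of the two measures, we may assume that the drifts are equal.

Put $p_t=(1-t)p+tp'$. Since $d$ is finite on both supports, all the $p_t$ generate the same monoid and have the same communicating classes in $X$. It suffices to find $\epsilon,C>0$, independent of $X$, such that
\begin{equation}\label{eq:chain}
1-r(p_t,X)\le C\,(1-r(p_{t'},X))\qquad\text{for }t,t'\in[0,1],\ |t-t'|\le\epsilon.
\end{equation}
We may assume $r(p_t,X)<1$. Take $\rho\in(r(p_t,X),1)$, and take $Y_0,\delta,m$ as in Lemma \ref{lem:perron} for $p_{t'}$. Let $Y$ be the class containing $Y_0$, and let $o\in Y$. Define $h(v)=\sum_{n\ge0}\rho^{-n}\Pi_{p_t}^n(v,o)$ on $Y$, and $h=0$ elsewhere. This function is finite and positive on $Y$, and $\Pi_{p_t}h\le\rho h$ at every point accessible from $Y$. One of $p,p'$ is at most $2p_t$, so iterating gives
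\[
z_g(v):=h(vg)/h(v)\le e^{d(g)}\qquad(v\in Y).
\]

Fix $\theta\in(0,\frac12]$ with $\sum(p+p')(g)|g|^2e^{\theta d(g)}<\infty$, and let $\omega(z)=(z^\theta-1)/\theta$. For $z\ge0$ and $y=(z-1)/(z+1)$ we have
\begin{gather}
\omega(z)\le2(\sqrt z-1)=z-1-(\sqrt z-1)^2\le z-1-\tfrac12y^2,\label{eq:om1}\\
|\omega(z)-2y|\le C_\theta\,y^2\max\{1,z^\theta\}.\label{eq:om2}
\end{gather}
The second inequality is Taylor's formula near $z=1$; away from $z=1$ it holds because $y^2$ is bounded below.

Put $\Omega(g)=\int\omega(z_g)\,dm$. By \eqref{eq:DV} with $k=h^\theta$, and by \eqref{eq:om1},
\[
\sum p_{t'}\Omega\ge-\frac\delta\theta,\qquad\sum p_t\Omega\le\rho-1-\frac12\sum p_t\alpha^2.
\]
By \eqref{eq:om2} and Lemma \ref{lem:hom}, $|\Omega(g)-2\chi(g)|\le C|g|^2e^{\theta d(g)}D^2$. The drifts agree, so $\sum(p'-p)\chi=0$ and $|\sum(p'-p)\Omega|\le CD^2$. Since $p_{t'}-p_t=(t'-t)(p'-p)$, we obtain
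\begin{equation}\label{eq:last}
1-\rho+\frac12\sum p_t\alpha^2\le\frac\delta\theta+C\epsilon D^2.
\end{equation}

Fix finite generating sets inside the supports of $p$ and of $p'$. Every $p_t$ is bounded below, uniformly in $t$, on one of the two. Hence \eqref{eq:beta} holds for $p_{t'}$ with a uniform constant, and so $\beta(g)^2\le C|g|^2\delta$. Lemma \ref{lem:hom}(a) now gives $D^2\le C(\sum p_t\alpha^2+\delta)$. For small $\epsilon$, the inequality \eqref{eq:last} therefore yields $1-\rho\le C\delta$. Letting $\rho\to r(p_t,X)$ and $1-\delta\to r(p_{t'},X)$ proves \eqref{eq:chain}.
\end{proof}

\section{Further context}\label{sec:context}

\subsection{Subgroups in the presence of drift}
When the drift is non-zero, an amenable action may have a gap. Theorem \ref{thm:sharp} still gives an exact criterion. It applies to families of subgroups by taking disjoint unions.

\begin{corollary}
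In the setting of Theorem \ref{thm:sharp}(ii), $P(T_X)<P(\sigma)$ if and only if there is $f:X\to\mathbb R$ with
\[
\sup_{v\in X,\,s\in S}|f(vs)-f(v)|<\infty\qquad\text{and}\qquad\Pi_pf\ge f+1.
\]
\end{corollary}

\begin{proof}
The gap is equivalent to $r(p,X)<1$. If $r(p,X)<\rho<1$, a Green function on each orbit gives $h>0$ with $\Pi_ph\le\rho h$. The function $\log h$ then has bounded increments, and Jensen's inequality shows that $f=\log h/\log\rho$ is as required. Conversely, given $f$, the function $h=e^{-\theta f}$ satisfies $\Pi_ph\le(1-\theta+C\theta^2)h$ for small $\theta>0$. Hence $r(p,X)<1$.
\end{proof}

\subsection{Weighted cogrowth}\label{sec:free}
Consider the shift of reduced words in $F_2$, with $X=H\backslash F_2$. For $R=1$ the drift vanishes by symmetry. If $H$ is non-trivial, then $e^{P(T_X)}$ is the exponential growth rate of $H$ in $F_2$; if $H$ is trivial, then $P(T_X)=-\infty$. For the simple random walk $p$, Grigorchuk's formula \cite{Gri} states that
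\[
r(p,X)=\frac14\Big(\gamma+\frac3\gamma\Big),\qquad\gamma=\max\{\sqrt3,e^{P(T_X)}\}.
\]
It follows that $\Delta_1(X)\asymp1-r(p,X)\asymp\kappa(X)^2$. Every H\"older potential on a finite alphabet is bounded and strongly positively recurrent, so Theorem \ref{thm:sharp}(iii) gives the following.

\begin{corollary}
If $\log R$ is H\"older continuous and $R$ has zero drift, then $\Delta_R(H\backslash F_2)\asymp\kappa(H\backslash F_2)^2$, uniformly over all subgroups $H\le F_2$.
\end{corollary}

\subsection{The visibility hypothesis}\label{sec:vis}
In \cite{D} it is assumed that there is a finite set $K\subset G$ such that every element of $G$ lies in $K\upsi(w)K$ for some admissible word $w$. Suppose the first and last letters of these words can be taken from a finite set. This is automatic for a finite alphabet, and the proof in \cite{D} uses words with fixed end letters. Adding connecting words gives $G=K'\Lambda K'$ with $K'$ finite. So $G$ is covered by finitely many cosets of conjugates of $\Gamma$. By Neumann's lemma \cite{Ne}, one of the subgroups in a finite cover by cosets has finite index. Thus $\Gamma$ has finite index and Theorem \ref{thm:family} applies.

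Some such restriction on the end letters is needed, as the next example shows.

\begin{example}[Example: Visibility without a uniform gap.]
Let $G$ be free on $a,b,c,d$. The alphabet consists of $a^{\pm1},b^{\pm1}$, which are their own values under $\psi$, and of two letters $g',g''$ for each $g\in G$, with values $g$ and $g^{-1}$. Each of $a^{\pm1},b^{\pm1}$ may be followed by any of these four letters or by any $g'$. The letter $g'$ must be followed by $g''$, and $g''$ by one of $a^{\pm1},b^{\pm1}$. Let $R$ depend only on the first letter, be summable over the alphabet, and be equal on $a^{\pm1},b^{\pm1}$. The shift is mixing and $R$ is strongly positively recurrent. Every element of $G$ is the value of a single letter, but $\Lambda=\Gamma=\langle a,b\rangle$ at the letter $a$.

In the wreath product $F(x,y)\wr\mathbb Z$, let $t$ generate $\mathbb Z$. Let $f_n$ have entries $x$ at $0$ and $y$ at $n$, and be trivial elsewhere. Map $G$ onto $Q_n=\langle t,f_n\rangle$ by sending $a$ to $t$, both $b$ and $c$ to $f_n$, and $d$ to the translate of $f_n$ by $n$. Let $H_n$ be the kernel. Each $T_{Q_n}$ is transitive. The coordinate at $n$ shows that $\langle c,d\rangle$ embeds in $Q_n$, so $\one\nprec\bigoplus_n\lambda_{H_n}$.

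On the other hand, each relation of $\mathbb Z\wr\mathbb Z$ in the generators $a,b$ holds in $Q_n$ for large $n$. By \eqref{eq:fekete}, $\liminf_nP(T_{Q_n})\ge P(T_{\mathbb Z\wr\mathbb Z})$, where $c$ and $d$ act trivially on $\mathbb Z\wr\mathbb Z$. The function $\chi\mapsto P(\log R+\chi\circ\psi,\sigma)$ is convex and even, so Lemma \ref{lem:mean} gives $P(T_{\mathbb Z\wr\mathbb Z})=P(\sigma)$. Hence $\sup_nP(T_{Q_n})=P(\sigma)$.
\end{example}

\end{document}
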